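\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Ag}{\operatorname{Ag}}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[The branch diagram]{The branch diagram and the homeomorphism problem for
one-dimensional substitution tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every primitive aperiodic substitution we attach a computable periodic
sequence of morphisms, its \emph{branch diagram}. We prove that isotopy classes
of orientation preserving homeomorphisms between tiling spaces correspond
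bijectively to isomorphisms of their branch diagrams. This replaces the branch
locus, a partial invariant of Pisot tiling spaces, by a complete invariant that
needs no Pisot hypothesis. We also prove that homeomorphism of the tiling
spaces, and flow equivalence and conjugacy of the subshifts, can be decided in
polynomial time.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to classify one-dimensional substitution tiling spaces up to
homeomorphism by finite data. Let $\phi$ be a substitution on a finite alphabet
$\A$. A word is \emph{legal} if it is a factor of some $\phi^k(a)$, and $X_\phi$
is the subshift of bi-infinite words all of whose factors are legal. We always
assume that $\phi$ is \emph{primitive} (some power of its matrix is positive)
and \emph{aperiodic} ($X_\phi$ has no shift-periodic point). Let $\lambda$ be
the Perron--Frobenius eigenvalue. A positive left eigenvector, with entries in
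$\Q(\lambda)$, gives each letter $a$ a length $\ell(a)$. We write $\ell(w)$ for
the total length of a word $w$ and $|w|$ for its number of letters.

The \emph{tiling space} $\T_\phi$ consists of the tilings of $\R$ by labeled
closed intervals of these lengths that spell an element of $X_\phi$. Two tilings
are close if they coincide far around the origin after a small translation. The
space $\T_\phi$ is a continuum. The flow $T\mapsto T-t$ is minimal and uniquely
ergodic, and its orbits are the arc components. Stretching by $\lambda$ and
subdividing according to $\phi$ defines the \emph{inflation} $\Phi$, a
homeomorphism with dense periodic points that satisfies
$\Phi(T-t)=\Phi(T)-\lambda t$ (see \cite{AP,Mo}). A second substitution will be
called $\psi$, with inflation $\Psi$ and eigenvalue $\mu$.

These spaces are the orientable one-dimensional expanding attractors other than
the classical solenoids \cite{Wi,AP}. They are also the suspensions of the
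subshifts, so $X_\phi$ and $X_\psi$ are \emph{flow equivalent} exactly when some
homeomorphism $\T_\phi\to\T_\psi$ preserves the direction of the flow.

Barge, Diamond and Swanson \cite{BDS} considered the finitely many
$\Phi$-periodic asymptotic tilings of a Pisot substitution. Their images in a
torus form the \emph{branch locus}, and the main theorem of \cite{BDS} says that
homeomorphic tiling spaces have affinely related branch loci. Barge and Olimb
\cite{BO} studied asymptotic structure in higher dimensions, and G\"ahler
\cite{Ga} recently used asymptotic composants, with a second invariant, to
separate many examples by computer. These results give necessary conditions
only. A necessary and sufficient condition, weak equivalence of associated
substitutions, was found by Barge and Diamond \cite{BD1}. It asks for the
existence of morphisms of unbounded size and is hard to apply (see the discussion
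in \cite{BD2}). For the finer relation of conjugacy of subshifts, Durand and
Leroy \cite{DL2} proved decidability; see \cite{CDK} for constant length. Their
proof uses a doubly exponential bound on the constant of recognizability
\cite{DL1}. As far as we know, it was not known whether homeomorphism of the
tiling spaces is decidable.

Asymptotic tilings agree on a half-line and then branch. We shall record all
branchings, including those that follow agreement on a bounded interval. The
length of such an interval depends on the presentation of the space, but only up
to a bounded error, and inflation removes the error. The corrected lengths form
finitely many geometric progressions. Each of them singles out a cross-section of
the flow, and the passage from one section to the next is a morphism. The result
is the branch diagram, defined in \S\ref{diagram}. Theorem~\ref{main} says that
it is a complete invariant, for every primitive aperiodic substitution. We give
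examples in \S\ref{examples} and the proof in \S\ref{proof}. In \S\ref{poly} we
show that the homeomorphism problem, and with it the conjugacy problem of
\cite{DL2} for primitive aperiodic substitutions, can be solved in polynomial
time. Tilings of higher dimension are not treated.

The argument rests on the rigidity theorem of Barge and Swanson \cite{BS}; see
also Kwapisz \cite{Kw}. The construction is a presentation-free form of the
evolution of Rauzy graphs through bispecial words \cite{Ca} and of derived
substitutions \cite{Du}. It is analogous to Agol's periodic splitting sequence
for a pseudo-Anosov map \cite{Ag}. A different canonical object, a cover of the
attractor by a shift of finite type, was constructed by Yi \cite{Yi}.

\section{The Branch Diagram}\label{diagram}

For $J\subset\R$, let $T[J]$ be the patch of tiles of $T$ that meet $J$. Tilings
$T,T'$ \emph{agree on $J$} if $T[J]=T'[J]$. Let $\Ag(T,T')$ be the open set of
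points at which they agree, and put
\[
U(T,T'):=\bigcup_{k\ge0}\lambda^{-k}\Ag(\Phi^kT,\Phi^kT').
\]
This is an increasing union, and $U(\Phi T,\Phi T')=\lambda U(T,T')$. For fixed
$t$, the condition $t\in U(T,T')$ is an equivalence relation on tilings, and it
depends only on the tiles containing $t$. (At $t=0$ it is the stable equivalence
of \cite{AP}.)

Call $C>0$ a \emph{margin} for $\phi$ if
\[
[t-C,t+C]\subset U(T,T')\quad\text{implies}\quad t\in\Ag(T,T').
\]
By recognizability \cite{Mo} there is a $\rho$, computable by \cite{DL1}, such
that $T,T'$ agree at $t$ whenever $\Phi T,\Phi T'$ agree on
$[\lambda t-\rho,\lambda t+\rho]$. Then $C=\rho/(\lambda-1)$ is a margin. Indeed,
if $[t-C,t+C]\subset U(T,T')$, then by compactness $\Phi^kT$ and $\Phi^kT'$ agree
on $\lambda^k[t-C,t+C]$ for some $k$, and undoing the $k$ inflations costs at
most $\rho(\lambda^{-1}+\dots+\lambda^{-k})<C$ at each end.

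It follows that a component $J$ of $U(T,T')$ of length greater than $2C$ contains
a component of $\Ag(T,T')$ whose ends are within $C$ of those of $J$. We call it
the \emph{core} of $J$. Every component of $\Ag(T,T')$ of length greater than
$2C$ is a core. A bounded core spells a \emph{bispecial} word $w$: there are
legal words $awb$ and $a'wb'$ with $a\ne a'$ and $b\ne b'$. Equivalently, $w$ is
both \emph{left special} and \emph{right special}, meaning that it has at least
two legal one-letter extensions on each side.

A \emph{bubble} is a bounded component of some $U(T,T')$, and the \emph{bubble
spectrum} $\B(\phi)$ is the set of lengths of bubbles. By Lemma~\ref{spectrum}
below it can be listed as
\[
\dots<r_{-1}<r_0<r_1<\cdots,\qquad r_{j+p}=\lambda r_j,
\]
for some $p\ge1$.

Let $r>0$. A point $t$ is an \emph{$r$-cut} of $T$ if there is a
\emph{witness} $T'\in\T_\phi$ with
\[
(t-r,t)\subset U(T,T')\quad\text{and}\quad t\notin U(T,T').
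\]
Let $Z(r)$ be the set of tilings with an $r$-cut at $0$. Declare $T,T'\in Z(r)$
to be equivalent if $(-r,0]\subset U(T,T')$, and let $\A(r)$ be the set of
classes. We shall see in Lemma~\ref{cuts} that $\A(r)$ is finite, and that the
$r$-cuts of $T$ are the vertices of a tiling $\kappa_r(T)$. We label the tile of
$\kappa_r(T)$ that begins at $t$ by the class of $T-t$. For $s\ge r$, every
$s$-cut is an $r$-cut. The same lemma shows that the label of a tile of
$\kappa_s(T)$ determines the word spelled by the tiles of $\kappa_r(T)$ inside
it.

Write $Z_j,\A_j,\kappa_j$ for these objects at $r=r_j$, and let
$\theta_j:\A_{j+1}\to\A_j^*$ be the morphism just described. The \emph{branch
diagram} of $\phi$ is the sequence
\[
\D(\phi):=(\A_j,\theta_j)_{j\in\Z}.
\]
Inflation induces bijections $\Phi_*:\A_j\to\A_{j+p}$ that commute with the
$\theta_j$. So the diagram is given by finite data: $\theta_0,\dots,\theta_{p-1}$
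and $\Phi_*:\A_0\to\A_p$.

Use primes for the objects attached to $\psi$. An \emph{isomorphism}
$\D(\phi)\to\D(\psi)$ consists of an integer $k$, its \emph{shift}, and
bijections $\pi_j:\A_j\to\A'_{j+k}$ with
$\pi_j\theta_j=\theta'_{j+k}\pi_{j+1}$ for all $j$. Thus one may rename letters,
but may not merge or interpolate levels. Let $\overline\psi$ be obtained from
$\psi$ by reversing each word $\psi(a)$. Reflection identifies
$\T_{\overline\psi}$ with $\T_\psi$, conjugating the inflations and reversing
orientation.

\begin{theorem}\label{main}
Let $\phi$ and $\psi$ be primitive aperiodic substitutions.
\begin{enumerate}
\item The bubble spectrum and the branch diagram of $\phi$ can be computed from
$\phi$.
\item There is a bijection, compatible with composition, between the isotopy
classes of orientation preserving homeomorphisms $\T_\phi\to\T_\psi$ and the
isomorphisms $\D(\phi)\to\D(\psi)$. If there is such an isomorphism, then
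$\B(\psi)=c\,\B(\phi)$ for some $c>0$.
\end{enumerate}
In particular, $\T_\phi$ and $\T_\psi$ are homeomorphic if and only if $\D(\phi)$
is isomorphic to $\D(\psi)$ or to $\D(\overline\psi)$.
\end{theorem}

The condition is a finite one. Form the directed graph whose vertices are the
bijections $\A_i\to\A'_j$, with $i$ and $j$ reduced modulo $p$ and $p'$ by means
of $\Phi_*$ and $\Psi_*$. Join bijections at consecutive levels when they
intertwine $\theta_i$ and $\theta'_j$. An isomorphism exists exactly when this
finite graph has a cycle.

Taking $\psi=\phi$ identifies the orientation preserving mapping class group of
$\T_\phi$ with the automorphism group of $\D(\phi)$. That group is known to be
finite-by-cyclic \cite{SY}. We also obtain normal forms. Define substitutions on
the alphabets $\A_j$ by
\[
\phi_j:=\theta_j\theta_{j+1}\cdots\theta_{j+p-1}\Phi_* .
\]

\begin{corollary}\label{normal}
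The inflations $\Phi$ and $\Psi$ are conjugate by an orientation preserving
homeomorphism if and only if $\phi_0$ is one of $\psi_0,\dots,\psi_{p'-1}$, up to
renaming letters. The subshifts $X_\phi$ and $X_\psi$ are flow equivalent if and
only if a power of $\phi_0$ is a power of one of these, up to renaming letters.
\end{corollary}

We have no good bound on $p$. Nevertheless, the spaces can be compared quickly
without writing down their diagrams.

\begin{theorem}\label{fast}
Given primitive aperiodic substitutions $\phi$ and $\psi$, each of the following
can be decided in time polynomial in $N:=\sum_a|\phi(a)|+\sum_b|\psi(b)|$:
\begin{enumerate}
\item whether $\T_\phi$ and $\T_\psi$ are homeomorphic;
\item whether $X_\phi$ and $X_\psi$ are flow equivalent;
\item whether $\Phi$ and $\Psi$ are topologically conjugate;
\item whether $X_\phi$ and $X_\psi$ are topologically conjugate.
\end{enumerate}
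\end{theorem}

The alphabets are part of the input; their sizes are not fixed.

The link with \cite{BDS} is the set $\Sp_\phi:=\bigcap_rZ(r)$. Its elements,
which we call \emph{special}, are the $\Phi$-periodic tilings that are backward
asymptotic to some other tiling (Lemma~\ref{special}). The branch locus records
the positions of these tilings, and of their forward counterparts, modulo return
vectors. It sees only the unbounded components of the sets $U(T,T')$.

\section{Examples}\label{examples}

\begin{example}
Let $\phi$ be the Fibonacci substitution $a\mapsto ab$, $b\mapsto a$, with
$\ell(a)=\lambda$ and $\ell(b)=1$. Its nonempty bispecial words
$a,aba,abaaba,\dots$ have lengths $\lambda^k-\lambda^2$, $k\ge3$. If
$r\in\B(\phi)$, then for all large $i$ the number $\lambda^ir$ is within $2C$ of
one of these lengths. Hence $\B(\phi)=\{\lambda^k:k\in\Z\}$ and $p=1$. The
constant $\lambda^2$ is the error due to the presentation. \qed
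\end{example}

\begin{example}
The branch locus is not a complete invariant. Consider
\[
\phi:\begin{cases}a\to aabbaa\\ b\to bbaabb\end{cases}
\qquad\text{and}\qquad
\psi:\begin{cases}a\to aababa\\ b\to bbabab\end{cases}
\]
with tiles of length $1$. They have the same matrix, and $\lambda=\mu=6$. In both
cases the images of $a$ and $b$ differ in every position. So $U(T,T')=\Ag(T,T')$
whenever $T$ and $T'$ have the same vertices.

It follows that the periodic asymptotic tilings have a vertex at $0$. For both
substitutions they are the four fixed tilings grown from $a.a$, $a.b$, $b.a$ and
$b.b$, with the same asymptotic relations. The return vectors generate $\Z$, so
both branch loci consist of a single point.

It also follows that the bubble spectrum consists of the numbers $6^k|w|$, with
$k\in\Z$ and $w$ nonempty and bispecial. To find these words, record a $1$
between unequal neighboring letters and a $0$ between equal ones. Bispecial words
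with $n$ letters correspond to bispecial difference words with $n-1$ letters. A
difference sequence has the form $\cdots Ph_0Ph_1P\cdots$, where $(h_i)$ is again
a difference sequence, $P=01010$ for $\phi$, and $P=01111$ for $\psi$. If a
bispecial difference word determines its own position relative to the blocks $P$,
it must be $Ph_1P\cdots h_mP$ with $h_1\cdots h_m$ bispecial. This multiplies $n$
by $6$, so only the other words need to be examined.

For $\phi$, the word $11$ does not occur, and a word of length at least $3$
containing $00$ determines its position. The remaining bispecial words are the
empty word, $00$, and $0(10)^i$ for $0\le i\le4$. For $\psi$, each of $01$ and
$00$ determines its position. The remaining bispecial words are $0$, $11110$, and
$1^i$ for $0\le i\le4$. Therefore
\[
\B(\phi)=6^{\Z}\cdot\{1,\tfrac43,\tfrac53,2,3,4\},\qquad
\B(\psi)=\B(\overline\psi)=6^{\Z}\cdot\{1,2,3,4,5\}.
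\]
Each interval $[x,6x)$ contains six points of the first set and five of the
second. By Theorem~\ref{main}, $\T_\phi$ and $\T_\psi$ are not homeomorphic. \qed
\end{example}

\section{Proof of Theorem~\ref{main}}\label{proof}

Call a homeomorphism $h:\T_\phi\to\T_\psi$ a \emph{similarity} if
$h\Phi^m=\Psi^nh$ for some $m,n\ge1$. Inverses and compositions of similarities
are similarities. The rigidity theorem of \cite{BS}, in the form quoted in
\cite[\S5]{BDS}, states that \emph{every homeomorphism $\T_\phi\to\T_\psi$ is
isotopic to a similarity}. We first record some consequences; compare \cite{Kw}.

\begin{lemma}\label{similar}
Let $h$ be a similarity, with $h\Phi^m=\Psi^nh$.
\begin{enumerate}
\item[(a)] We have $\lambda^m=\mu^n$, and there is a $c\neq0$, the \emph{ratio}
of $h$, with $h(T-t)=h(T)-ct$ for all $T$ and $t$.
\item[(b)] $U(hT,hT')=c\,U(T,T')$ for all $T,T'$.
\item[(c)] No other similarity is isotopic to $h$.
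\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $h(T-t)=h(T)-s(T,t)$. Then $s$ is a continuous cocycle, and
$s(\cdot,1)$ does not vanish, so it has constant sign. By unique ergodicity,
$s(T,t)/t$ tends uniformly to some $c\ne0$ as $|t|\to\infty$. For $t\neq0$ and
$k\to\infty$,
\[
s(T,t)=\mu^{-nk}s(\Phi^{mk}T,\lambda^{mk}t)=(\lambda^m/\mu^n)^k\,t\,(c+o(1)).
\]
The left side is nonzero and independent of $k$, which gives both claims.

(b) We show that $0\in U(T,T')$ if and only if $d(\Phi^kT,\Phi^kT')\to0$. The
forward implication is clear. For the converse, choose $t_k\to0$ so that
$\Phi^kT$ and $\Phi^kT'-t_k$ agree at $0$ for large $k$. Then
$\Phi^{k+1}T'-\lambda t_k$ and $\Phi^{k+1}T'-t_{k+1}$ have a common tile. Two
such small translates must be equal, so $t_{k+1}=\lambda t_k$ for large $k$, and
hence $t_k=0$. By uniform continuity the metric condition is unchanged on passing
to a power of the inflation, and it is preserved by $h$. Now translate and use
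(a).

(c) An orbit contains at most one periodic point of the inflation, since $T$ and
$T-t$ can both be fixed by $\Phi^k$ only if $\lambda^kt=t$. Isotopic similarities
induce the same map on orbits and preserve periodicity. So they agree on the
dense set of periodic points.
\end{proof}

\begin{lemma}\label{spectrum}
The set $\B(\phi)$ is a nonempty finite union of sets $\{\lambda^kr:k\in\Z\}$.
\end{lemma}

\begin{proof}
Clearly $\lambda\B(\phi)=\B(\phi)$. If a long patch occurs twice in $T$, at
distance $t\neq0$, then $\Ag(T,T-t)$ has a long component. It is bounded, by
minimality and aperiodicity, so it is the core of a bubble.

Now fix $R>2C$, and let $J$ be a bubble of $(T,T')$ with length in
$[R,\lambda R]$. The patches $T[\overline J]$ and $T'[\overline J]$ have bounded
size and share a tile. Up to translation there are finitely many such pairs of
patches with a marked common tile, and each determines $J$.
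\end{proof}

\begin{lemma}\label{cuts}
Let $r>0$.
\begin{enumerate}
\item[(a)] If $(t-r,t)\subset U(T,T_1)$ and $t$ is an $r$-cut of $T$, then $t$ is
an $r$-cut of $T_1$.
\item[(b)] The set $Z(r)$ is compact and nonempty, $\A(r)$ is finite, and the
$r$-cuts of a tiling form a discrete set with bounded gaps.
\item[(c)] Let $T,T_1\in Z(r)$ be equivalent, and let $\tau$ be the first
positive $r$-cut of $T$. Then $(-r,\tau)\subset U(T,T_1)$, and $\tau$ is the
first positive $r$-cut of $T_1$. For $r'\le r$, the tilings $\kappa_{r'}(T)$ and
$\kappa_{r'}(T_1)$ have the same labeled tiles in $[0,\tau]$.
\item[(d)] The map $\kappa_r$ is continuous and injective, and commutes with
translation.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $t\notin U(T,T_1)$, then $T$ is a witness for $T_1$. Otherwise any witness
for $T$ is a witness for $T_1$.

(b) Since $\Phi Z(r)=Z(\lambda r)$, we may assume $r>2C$. Long bubbles exist, so
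$Z(r)$ is nonempty. A tiling $T\in Z(r)$ and its witness $T'$ agree at $-r/2$.
Up to translation there are finitely many possibilities for the pair
$T[[-r,0]]$, $T'[[-r,0]]$ with a marked common tile at $-r/2$. Each determines
the position of the origin, as the right endpoint of the corresponding component
of $U(T,T')$. So the patch $T[[-r,0]]$ takes finitely many values on $Z(r)$. By
(a), every tiling containing one of these patches, in the same position, lies in
$Z(r)$. All the claims follow, the last one by minimality.

(c) If the component of $U(T,T_1)$ containing $(-r,0]$ has a finite right
endpoint, that point is an $r$-cut of $T$, so it is at least $\tau$. By (a), $T$
and $T_1$ have the same $r'$-cuts in $[0,\tau]$ for every $r'\le r$. The labels
at the cuts in $[0,\tau)$ agree by definition.

(d) By (a) and (b), $\kappa_r(T)$ near a point is determined by $T$ on a bounded
neighborhood of that point. This gives continuity. If
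$\kappa_r(T)=\kappa_r(T_1)$, then (c) gives $U(T,T_1)=\R$, and the margin
property gives $T=T_1$.
\end{proof}

Thus $\D(\phi)$ is well defined. Let $\ell_j(a)$ be the length of the tiles
labeled $a\in\A_j$. By Lemma~\ref{similar}(b), a similarity $h$ of ratio $c>0$
carries bubbles to bubbles and $r$-cuts to $cr$-cuts, and preserves equivalence.
Hence $cr_j=r'_{j+k}$ for some $k$ and all $j$, and $h$ induces an isomorphism
$h_*:\D(\phi)\to\D(\psi)$ of shift $k$ with
\begin{equation}\label{code}
\kappa'_{j+k}(hT)=c\cdot h_*\kappa_j(T).
\end{equation}
On the right, the tiles are relabeled by $h_*$ and stretched by $c$.

Apply this to $h=\Phi$. We find that $\kappa_j(\Phi T)$ is the inflation of
$\kappa_j(T)$ by $\phi_j$. The word $\phi_j^i(a)$ spells a patch of length
$\lambda^i\ell_j(a)$, and every letter of $\A_j$ occurs with bounded gaps, so
$\phi_j$ is primitive. By minimality, $\kappa_j$ is a homeomorphism of $\T_\phi$
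onto $\T_{\phi_j}$, and it conjugates the inflations.

\begin{lemma}\label{special}
The set $\Sp_\phi$ is finite and nonempty. It consists of the $\Phi$-periodic
tilings $\gamma$ for which $(-\infty,0)$ is a component of $U(\gamma,\gamma_1)$
for some $\gamma_1$.
\end{lemma}

\begin{proof}
The sets $Z(r)$ are nested, compact and nonempty. If two special tilings are
equivalent in $Z_j$ for arbitrarily large $j$, they are equal: the lengths
$\ell_j(a)$ tend to infinity, so Lemma~\ref{cuts}(c) gives $U=\R$. Since
$\#\A_j$ is bounded, $\Sp_\phi$ is finite. It is $\Phi$-invariant, so its
elements are periodic.

Given $\gamma\in\Sp_\phi$, choose a witness $T_j$ for $\gamma\in Z_j$, $j\ge0$.
All $T_j$ lie in $Z_0$, where the tiles at the origin take finitely many values.
So a subsequence is eventually constant on each bounded interval, and its limit
is a suitable $\gamma_1$. The converse is immediate.
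\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By rigidity and Lemma~\ref{similar}(c), it is enough to show that $h\mapsto h_*$
is a bijection from similarities of positive ratio to isomorphisms. It clearly
respects composition. It is injective, because the shift determines $c$, and then
\eqref{code} determines $h$.

Let $(\pi_j)$ be an isomorphism. Reindex $\D(\psi)$ so that the shift is $0$. The
positive vectors $m_j:=\ell'_j\circ\pi_j$ satisfy $m_{j+1}=m_j\circ\theta_j$, as
do the vectors $\ell_j$. Applying this relation from level $j-ip$ to level $j$,
we see that $m_j$ is a positive row vector times the $i$th power of the matrix of
$\phi_j$, for every $i$. By the Perron--Frobenius theorem, $m_j$ is a multiple of
$\ell_j$. The recursion shows that the factor is independent of $j$; call it $c$.

The legal words of $\phi_j$ are the factors of the words
$\theta_j\cdots\theta_i(a)$, $i\ge j$. So $\pi_j$ carries them onto the legal
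words of $\psi_j$, and
\[
h(T):=(\kappa'_j)^{-1}\bigl(c\cdot\pi_j\kappa_j(T)\bigr)
\]
defines a homeomorphism with $h(T-t)=h(T)-ct$. It does not depend on $j$, because
$\kappa_j(T)$ is the subdivision of $\kappa_{j+1}(T)$ by $\theta_j$. Thus
$h(Z_j)=Z'_j$ for all $j$, and $h(\Sp_\phi)=\Sp_\psi$.

Since the spaces are homeomorphic, rigidity and Lemma~\ref{similar}(a) give
$m,n$ with $\lambda^m=\mu^n$. Take $\gamma\in\Sp_\phi$. After multiplying $m$ and
$n$ by a common factor, $\Phi^m$ fixes $\gamma$ and $\Psi^n$ fixes $h\gamma$.
Then $h\Phi^m$ and $\Psi^nh$ agree on the dense orbit of $\gamma$, so $h$ is a
similarity.

If $h_*$ has shift $k$, then $Z'_{j+k}=h(Z_j)=Z'_j$ for all $j$. The nested
sequence $(Z'_j)$ is not constant, so $k=0$. Now \eqref{code} gives
$h_*=(\pi_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
We show how to find the right endpoint $b$ of a component $J$ of $U(T,T')$ from
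the right endpoint $b_0$ of its core and the tiles near $b_0$. Left endpoints are
found in the same way. Let $b_k$ be the right endpoint of the core of
$\lambda^kJ$, for the pair $\Phi^kT,\Phi^kT'$. Then $0\le\lambda^kb-b_k\le C$, so
$0\le b_{k+1}-\lambda b_k\le\lambda C$.

Choose $D$ with $\lambda C+D\le\lambda D$. The patches of $\Phi^kT$ and
$\Phi^kT'$ on $[b_k,b_k+D]$, translated by $-b_k$, form one of finitely many
pairs. This pair determines both $b_{k+1}-\lambda b_k$ and the next pair.
Iterating until a pair repeats, we compute
\[
b=b_0+\sum_{k\ge0}\lambda^{-k-1}(b_{k+1}-\lambda b_k)
\]
exactly, as the sum of an eventually periodic series.

Now enumerate the pairs of legal patches of suitable bounded size that share a
tile. This yields the bubble lengths in an interval $[R,\lambda R]$ with $R>4C$.
For each such length $r$, it yields the finitely many patches that define $Z(r)$
and the equivalence relation among them. The maps $\theta_j$ and $\Phi_*$ are
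then read off by locating the cuts in a long legal patch and in its inflation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{normal}]
If $h\Phi^m=\Psi^nh$, $h$ preserves orientation, and $h_*$ has shift $k$, then
$h_*\phi_0^m=\psi_k^nh_*$. Moreover $\Psi_*$ identifies $\psi_k$ with
$\psi_{k+p'}$. With rigidity, this proves necessity in both statements.
Sufficiency holds because $\kappa_0$ and $\kappa'_k$ preserve orientation and
conjugate the inflations.
\end{proof}

\section{Deciding Homeomorphism in Polynomial Time}\label{poly}

A similarity of positive ratio is determined by its ratio and by the image of one
special tiling. We shall find polynomially many candidates for each of these, and
then test them.

Scale so that the shortest tile of each substitution has length $1$. Call a
quantity \emph{moderate} if it has an explicit upper bound $2^{N^{O(1)}}$. We
have $2^{1/N^2}\le\lambda,\mu\le N$, and the tile lengths are moderate. All
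lengths, positions and ratios computed below lie in $\Q(\lambda,\mu)$, a field of
degree at most $N^2$, and have descriptions of polynomial size. Arithmetic and
comparison of such numbers take polynomial time (see \cite{Le}).

Long words are stored in \emph{compressed} form, as straight-line programs: lists
of rules $Y\to Y'Y''$ or $Y\to a$ in which each variable is defined from earlier
ones. The word $\phi^k(a)$ has such a program of size $O(kN)$. We use the
following standard facts \cite{Lo,Li}. For compressed words one can, in
polynomial time, count letters, extract factors, test equality, find longest
common prefixes and suffixes, and find the first and last occurrence of one word
in another. The occurrences of a word $P$ in a word of length at most $2|P|$ form
an arithmetic progression. A compressed patch is a compressed word together with
the position of one endpoint.

We need two more results from the literature.
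\begin{itemize}
\item A substitution on $d$ letters has at most $d^2$ backward asymptotic orbits
\cite{BDH}. An orbit contains at most one periodic tiling, so special tilings
have period at most $N^2$.
\item A morphism $\chi$ is \emph{elementary} if it is not a composition of two
morphisms through an alphabet smaller than its domain. In that case a
nonperiodic bi-infinite word has at most one parsing into labeled blocks
$\chi(a)$, with no restriction on the sequence of labels
(\cite{KMP}; see \cite[\S4]{BPR}).
\end{itemize}

The next lemma makes quantitative the approach to recognizability in \cite{BPR}.

\begin{lemma}\label{constant}
There is a moderate integer $K\ge2$, exceeding all tile lengths, such that for
each of $\phi$ and $\psi$:
\begin{enumerate}
\item[(a)] every legal word $w$ occurs in every legal word with $K|w|$ letters;
\item[(b)] no $K$th power of a nonempty word is legal;
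\item[(c)] $K$ is a margin.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of two-letter factors of the words $\phi^j(a)$, $j\le i$, increases with
$i$ and is constant once it fails to increase. So every legal two-letter word
occurs in some $\phi^j(a)$ with $j\le N^2$, and by primitivity it occurs in every
$\phi^{2N^2}(b)$. If $\lambda^{k-1}<\ell(w)\le\lambda^k$, then $w$ is a factor of
$\phi^k(xy)$ for a legal $xy$, and hence of every $\phi^{k+2N^2}(b)$. This gives
(a) with a moderate constant $K_0$. If $u^{K_0}$ were legal, there would be at
most $|u|$ legal words with $|u|$ letters, contradicting the Morse--Hedlund
theorem. This gives (b).

For (c), put $\chi_0=\phi$. If $\chi_i$ is not elementary, write
$\chi_i=\alpha_i\beta_i$ through a smaller alphabet, deleting the letters erased
by $\alpha_i$ or unused by $\beta_i$. Put $\chi_{i+1}=\beta_i\alpha_i$, which is
primitive, and give each new letter $a$ the length of $\alpha_i(a)$. Subdivision
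by $\alpha_i$ maps $\T_{\chi_{i+1}}$ onto $\T_{\chi_i}$ and commutes with
translation and inflation. So $\chi_{i+1}$ is aperiodic. The map is injective,
since the inflation of $\chi_{i+1}$ factors through it, and is therefore a
similarity of ratio $1$.

After $k<N$ steps we reach an elementary $\chi$. By Lemma~\ref{similar}(b), a
margin for $\chi$ is a margin for $\phi$. Also $\chi$ has no legal $K_0$th
powers. From $\phi^k=\alpha_0\cdots\alpha_{k-1}\beta_{k-1}\cdots\beta_0$ we see
that the tiles of $\chi$ have moderate lengths, all at least $1$. Hence
$M:=\sum_a|\chi(a)|$ is moderate.

Suppose that the inflations of $T,T'\in\T_\chi$ share $2R+1$ consecutive tiles,
where $R=(K_0+1)M^2$. Mark each of these tiles with its parent's letter and its
position in that parent, both for $T$ and for $T'$. There are at most $M^2$
possible marks. Suppose the central tile has different parents in $T$ and $T'$.
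Some mark repeats among the first $M^2+1$ tiles, and some mark repeats among the
last $M^2+1$. Repeat the first loop indefinitely to the left and the second to
the right. We obtain a bi-infinite word with two different parsings, which must
be periodic. Its left tail has a period at most $M^2$, so the whole word does.
The middle $2R+1-2M^2$ tiles then contain a legal $K_0$th power, a contradiction.

So the constant $\rho$ of \S\ref{diagram} is moderate for $\chi$, and so is the
margin $\rho/(\lambda-1)$.
\end{proof}

Call a nonempty word $w$ \emph{plain} if it has no period $e\le|w|/20$.
Pape-Lange \cite{PL} bounded the number of maximal repeats in a compressed word
that are not high powers. The next lemma is an algorithmic statement of the same
kind.

\begin{lemma}\label{list}
For moderate $L$, one can compute in polynomial time a list of compressed legal
words that includes every plain bispecial word with at most $L$ letters.
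\end{lemma}

\begin{proof}
By Lemma~\ref{constant}(a), a word $W=\phi^k(a)$ with $k$ polynomial contains all
legal words with $L+2$ letters. Positions in $W$ will mean positions between
letters. For each rule $Y\to Y'Y''$ in the program for $W$, choose one occurrence
of $Y$ and mark the position between $Y'$ and $Y''$. Every factor with at least
two letters has an occurrence with a marked position in its interior: pass to the
lowest variable containing a given occurrence.

For positions $g,x$, let $E(g,x)$ be the word obtained by aligning $g$ with $x$
and extending the match as far as possible in both directions. Let $w$ be
bispecial with $|w|\le L$. Choose occurrences of $awb$ and $a'wb'$ that contain
marked positions $g$ and $g'$, at offsets $o\le o'$ from the start of $w$. With
$\delta=o'-o$ we have $w=E(g,g'-\delta)$.

We list all the words $E(g,g')$, which covers $\delta=0$. If
$2^i\le\delta<2^{i+1}$, then the word $P$ of $2^i$ letters following $g$ also
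occurs at $g'-\delta$, within the $2^{i+1}$ letters preceding $g'$. For each
triple $(g,g',i)$, compute the progression of occurrences of $P$ in that window.
If it has at most $20$ terms $x$, list every $E(g,x)$.

Otherwise its difference $e$ is a period of $P$, and $20e\le|P|$. All its
occurrences lie in one maximal stretch $[y',z']$ of $W$ with period $e$. Let
$[y,z]$ be the maximal such stretch containing the occurrence at $g$. List
$E(g,x)$ for the at most two terms $x$ with $x-y'=g-y$ or $z'-x=z-g$. For every
other term, the match stops on each side where the first of the two stretches
ends. Then $E(g,x)$ has period $e$ and contains $P$, so it is not plain.
\end{proof}

This one list locates both the special tilings and the ratios. In the next proof,
the origin is recovered from a fixed point equation, as in \cite{BDS,Ga}.

\begin{lemma}\label{patches}
For moderate $R$, one can compute in polynomial time a list of compressed patches
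that includes, for every $\gamma\in\Sp_\phi$, a patch of $\gamma$ containing
$\gamma[[-R,-2K]]$.
\end{lemma}

\begin{proof}
Take $\gamma_1$ as in Lemma~\ref{special}, and let $(-\infty,v)$ be the core of
$(-\infty,0)$, so that $-K\le v\le0$. Let $x$ be the left-infinite word that
$\gamma$ spells up to $v$. Every suffix of $x$ is right special. Put
$L=R+4K^2N^{N^2}$.

We claim that $x$ has a plain bispecial suffix $w$ with $L\le|w|\le K^3L$. The
suffix with $KL$ letters also occurs $e$ letters earlier, for some
$1\le e\le K^2L$. Extend this match to the left as far as possible. By
Lemma~\ref{constant}(b), we get a left special suffix $w_1$ with
$KL\le|w_1|<Ke$. If $w_1$ is plain, take $w=w_1$. If not, its least period $f$
satisfies $L\le|w_1|/K<f\le|w_1|/20$. Let $w_2$ be the longest suffix of $x$ with
period $f$, and let $w$ be the suffix with $2f\le|w|<3f$ and
$|w|\equiv|w_2|\pmod f$. Then $w$ is also a prefix of $w_2$, and its two
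occurrences are preceded by different letters. Its least period is $f$, by the
Fine--Wilf theorem. This proves the claim.

Let $q\le N^2$ be the period of $\gamma$. Then $x=\phi^q(x)s$, where $s$ is the
word spelled on $[\lambda^qv,v]$. Thus
\[
v=-\ell(s)/(\lambda^q-1),\qquad |s|\le KN^{N^2}.
\]
Let $y$ be the suffix of $\phi^q(w)$ with $\lfloor|w|/2\rfloor$ letters. Then
$ys$ is a suffix of $w$. This is the last occurrence of $y$ in $w$, since
$|y|\ge K|s|$ and a later one would produce a $K$th power. So $s$, and hence $v$,
can be computed from $w$ and $q$. The word $w$, placed so as to end at $v$, is
the required patch. Carry out this computation for every $q\le N^2$ and every $w$
in the list of Lemma~\ref{list} for the bound $K^3L$, discarding failures.
\end{proof}

Call a bubble $J$ of $(T,T')$ \emph{plain} if there is no $t$ with
$0<t\le|J|/10$ for which $U(T,T-t)$ contains the middle half of $J$. Here $|J|$
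is the length of $J$. By Lemma~\ref{similar}, similarities of positive ratio
preserve plainness.

\begin{lemma}\label{plain}
Plain bubbles exist. The core of a plain bubble of length at least $20K$ spells a
plain bispecial word.
\end{lemma}

\begin{proof}
Suppose that $|J|\ge20K$ and that the word $w$ of its core has a period
$e\le|w|/20$. The first $e$ letters of $w$ have total length $t\le|J|/20$. The
tilings $T$ and $T-t$ agree on the core with its final segment of length $t$
removed. This set contains the middle half of $J$, so $J$ is not plain.

For existence, take any bubble. If it is not plain, some $U(T,T-t)$ contains an
interval of length $5t$. After inflating we may assume $t\ge20K^2$. Then $T$ and
$T-t$ agree on an interval of length $4t$, so $T$ contains the fifth power of a
word of length $t$. Write that word as a power of a word $u$ that is not itself a
proper power. Lemma~\ref{constant}(b) gives $\ell(u)\ge20K$.

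Take the maximal stretch of $T$ with period $|u|$ containing this fifth power.
Translate it to the left by a multiple $j\ell(u)$, $j\ge1$, so that its overlap
with itself has length in $[3\ell(u),4\ell(u))$. The overlap is a component of
$\Ag(T,T-j\ell(u))$. So it is the core of a bubble $J_1$ with
$3\ell(u)\le|J_1|\le5\ell(u)$. If $J_1$ were not plain, then for some
$0<t'<\ell(u)$ the tilings $T$ and $T-t'$ would agree on a subinterval of the
overlap of length at least $\frac32\ell(u)-2K\ge\ell(u)$. A cyclic shift of $u$
would then occur twice in the stretch at distance $t'$. This is impossible, as
$u$ is not a proper power.
\end{proof}

Next we describe the test. The \emph{type} of a tile is the three-letter word
formed by it and its two neighbors. A \emph{code of ratio $c>0$} assigns to each
legal word $y=y_{-1}y_0y_1$ of $\phi$ a compressed patch $Q_y$ of $\psi$-tiles,
not necessarily legal. The patch must cover a neighborhood of $[0,c\ell(y_0)]$,
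and each of its tiles must meet that interval. Whenever $y,y'$ can be the types
of consecutive tiles, $Q_y$ and $Q_{y'}+c\ell(y_0)$ must have the same tiles at
the point $c\ell(y_0)$.

Placing $Q_y$ over $cI$ for each tile $I$ of type $y$ defines a continuous map
$h$ from $\T_\phi$ to the space of all tilings by $\psi$-tiles, with
$h(T-t)=h(T)-ct$. The code is \emph{$(m,n)$-valid} if $\lambda^m=\mu^n$ and
$h\Phi^m=\Psi^nh$.

For $m,n$ of polynomial magnitude, validity can be checked in polynomial time.
Indeed, let $I=[a,b]$ be a tile of $T$ of type $y$, and consider the tiles with
left endpoint in $c\lambda^m[a,b)$. For $\Psi^nh(T)$, they form a subpatch of a
translate of $\Psi^nQ_y$. For $h(\Phi^mT)$, they are assembled from the $Q_z$ as
$z$ runs through the types of the tiles subdividing $\lambda^mI$. That sequence
of types is the image of $y$ under the $m$th power of the substitution induced on
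three-letter words. So both patches depend only on $y$ and have short programs,
and one comparison for each $y$ suffices.

A valid code maps $\T_\phi$ onto $\T_\psi$. To see this, note that
$h(T)=\Psi^{nj}h(\Phi^{-mj}T)$ contains arbitrarily long legal patches. So the
minimal set $h(\T_\phi)$ meets $\T_\psi$, and therefore equals it.

\begin{lemma}\label{codes}
One can compute in polynomial time a list of valid codes that includes every
similarity $\T_\phi\to\T_\psi$ with ratio in $[2K,2KN]$.
\end{lemma}

\begin{proof}
Let $h$ be such a similarity, with ratio $c$. If $T$ and $T'$ share a tile $I$
and both its neighbors, then $U(hT,hT')$ contains the open $c$-neighborhood of
$cI$. Since $c>K$, the tilings $hT$ and $hT'$ agree on $cI$. So $h$ is given by a
code. We reconstruct this code from four entries of our lists. Put
\[
t_0=8K^3,\qquad R=5KNt_0,\qquad R_1=20K^2Nt_0 .
\]

\emph{An approximate ratio.} By Lemma~\ref{plain} and inflation, there is a plain
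bubble with length $r\in[R_1,NR_1]$. Its image under $h$ is plain and has length
$cr$. The words $w,w'$ of the two cores are in the lists of Lemma~\ref{list} for
$\phi$ and $\psi$, with $L=2KN^2R_1$. Their lengths are within $2K$ of $r$ and
$cr$. So $\tilde c:=\ell(w')/\ell(w)$ satisfies
\[
|\tilde c-c|\le\frac{2Kc}{r-2K}<\frac1{2t_0}.
\]

\emph{The exact ratio.} Let $\gamma\in\Sp_\phi$ and
$\gamma'=h\gamma\in\Sp_\psi$. Their patches on $[-R,-2K]$ are supplied by
Lemma~\ref{patches}. By Lemma~\ref{constant}(a) and pattern matching, we can find
$t\in(0,t_0]$ such that $\gamma$ and $\gamma+t$ agree on $[-6K,-3K]$. By
Lemma~\ref{similar}(b) and the margin property, $\gamma'$ and $\gamma'+ct$ agree
within distance $cK-K\ge K$ of $-4Kc$. A vertex $z$ of $\gamma'$ nearest to
$-4K\tilde c$ lies in this range, so $z-ct$ is also a vertex of $\gamma'$. It is
the vertex nearest to $z-\tilde ct$, because $|\tilde c-c|t<1/2$. This determines
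$c$ exactly.

\emph{The code.} For each type $y$, find a tile $I_y\subset[-t_0,-3K]$ of
$\gamma$ of that type. Then $Q_y=\gamma'[cI_y]-c\min I_y$.

Run these steps on all choices of the four list entries. Discard a choice if a
step fails or does not produce a code with ratio in $[2K,2KN]$. There remain
polynomially many codes, say $H$ of them, and all the similarities in question
are among them.

It remains to bound the exponents. If $h$ exists, then $\lambda=\nu^a$ and
$\mu=\nu^b$ for some $\nu>1$ and coprime positive integers $a,b$. Composing $h$
with powers of $\Phi$ and $\Psi$ gives similarities of ratio $c\nu^i$ for every
$i\in\Z$. Since $\nu^{\max(a,b)}\le N$, at least $\max(a,b)$ of these ratios lie
in $[2K,2KN]$. Hence $a,b\le H$. Let $q,q'\le N^2$ be the periods of $\gamma$ and
$\gamma'$, and put $m=bqq'$ and $n=aqq'$. Then $h\Phi^m$ and $\Psi^nh$ agree on
the orbit of $\gamma$, and so everywhere. It therefore suffices to keep the codes
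that are $(m,n)$-valid for some $m,n\le HN^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fast}]
Apply Lemma~\ref{codes} to $(\phi,\psi)$ and to $(\psi,\phi)$. Accept a code $h$
from the first list if there is a code $h'$ in the second such that the product
of their ratios is $\lambda^k$ for some $k\ge1$. Every similarity $h$ with ratio
in $[2K,2KN]$ is accepted, with $h'=\Phi^kh^{-1}$ for a suitable $k$.

Conversely, suppose $h$ is accepted. The map $g=h'h$ has ratio $\lambda^k$ and
commutes with a power $\Phi^M$, which we may choose to have a fixed point. The
fixed set of $\Phi^M$ is finite and is mapped into itself by $g$, so some $g^j$
fixes one of its points. On the orbit of that point, $g^{jM}=\Phi^{kjM}$. By
density this holds everywhere. Hence $h$ is injective, and is a similarity.

We have thus listed exactly the similarities with ratio in $[2K,2KN]$. Every
orientation preserving homeomorphism is isotopic to $h\Phi^k$ for some $h$ on
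this list and some $k\in\Z$. This decides (2), and repeating the computation with
$\overline\psi$ decides (1). For (3), check whether some similarity on either
list is $(1,1)$-valid.

For (4), let $\sigma$ be the shift, and identify $\check H^1(\T_\phi;\Z)$ with
$C(X_\phi,\Z)$ modulo coboundaries. We use the familiar fact that the subshifts
are conjugate if and only if some orientation preserving homeomorphism $g$ has
$g^*[1]=[1]$ (compare \cite[\S4]{SY}). Here is a proof. Necessity follows by
suspending a conjugacy. For sufficiency, take $g$ to be a similarity, of ratio
$c$. Let $T_x$ be the tiling spelling $x$ in which the tile $x_0$ starts at $0$.
Let $G(x)$ be the word of $gT_x$, indexed from its first nonnegative vertex, and
let $f(x)$ be the number of its vertices in $[0,c\ell(x_0))$. These maps are
continuous, $G(\sigma x)=\sigma^{f(x)}G(x)$, and $[f]=g^*[1]$. If
$f=1+\beta\circ\sigma-\beta$, then $x\mapsto\sigma^{-\beta(x)}G(x)$ commutes with
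$\sigma$ and is bijective on the set of orbits. So it is a conjugacy.

For $h$ on our list, the function $f=f_h$ depends only on $x_{-1}x_0x_1$ and is
read off from the code. By \cite{AP}, $\check H^1(\T_\phi;\Z)$ is the direct
limit, under substitution, of the first cohomology of a graph whose edges are the
legal three-letter words. In particular it is torsion free. The vector space
$\check H^1(\T_\phi;\Q)$, the automorphism $\Phi^*$ and the classes $[f_h]$ and
$[1]$ can be computed in polynomial time by linear algebra. We must decide
whether $(\Phi^*)^k[f_h]=[1]$ for some $k\in\Z$. Kannan and Lipton \cite{KL}
showed that, for a rational matrix $A$ and rational vectors $u,v$, one can decide
in polynomial time whether $A^ku=v$ for some $k\ge0$. Applying this in both
directions, for each $h$ on the list, decides (4).
\end{proof}

\end{document}
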